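\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Matching With Binding Agreements:\\ A Counting Proof for the Agreeable Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
People often enter a matching market already under contract.
Doe (2024) proves that his Propose-Exchange algorithm finds a match in the \textit{agreeable core}, which no coalition can block without splitting up a pair of contract partners.
His proof rules out blocking paths in a directed graph.
I give a shorter, self-contained proof that uses no blocking paths.
The idea is to separate the contracts that survive the first stage of the algorithm into two kinds.
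A count of workers and firms then shows that a deviating coalition must rematch each kind within itself.
\end{abstract}

\section{Introduction}

A contract can keep a person out of a market.
A nurse on a fixed-term appointment may need her hospital's permission to accept another post.
The hospital may need hers to hire a replacement.
Each will consent only if the new arrangement suits them both.

\citet{doe} models such contracts as an \textit{initial match} between workers and firms.
A coalition is \textit{agreeable} if it never contains one party to a contract without the other.
The \textit{agreeable core} consists of the matches that harm nobody relative to the initial match and that no agreeable coalition can block.
His main theorem is that a two-stage algorithm, \textit{Propose-Exchange} (PE), always finds such a match.
The first stage adapts Deferred Acceptance \citep{gs}, and the second adapts Top Trading Cycles \citep{ss}.

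Doe's proof first shows that blocking coalitions correspond to certain alternating paths in a digraph.
For acyclic paths, it classifies the endpoints, runs an induction forward along the path, and then argues backward from the last rejected worker.
For cyclic paths, it propagates proposals around the cycle and then sums the rounds in which agents leave the second stage.

This paper proves the same theorem, for the same algorithm, and keeps only that last sum.
The rest is replaced by a count.
A contract can survive the first stage in two ways.
It is \textit{dormant} if the firm never releases her worker, and \textit{locked} if she releases him and he comes back.
I show that in any deviation a dormant firm needs a dormant worker, and a locked worker needs a locked firm.
But an agreeable coalition has exactly as many dormant workers as dormant firms, and exactly as many locked firms as locked workers.
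It therefore has none of them to spare.
The deviation falls into separate parts, and the usual argument for Deferred Acceptance or for Top Trading Cycles disposes of each.

Section~\ref{sec:example} shows the count at work in a small market, and Section~\ref{sec:model} gives the definitions.
Section~\ref{sec:proof} states the algorithm and proves the theorem.
Earlier work, including the ideas I borrow, is discussed in Section~\ref{sec:conclusion}.

\section{A Motivating Example}\label{sec:example}

The following market has contracts of both kinds.

\begin{example}
The initial contracts are $w_1f_A$, $w_2f_B$, and $w_3f_C$.
Worker $w_4$ and firm $f_D$ have no contract.
Preferences are listed from best to worst, and any unlisted partner is worse than being unmatched.
\[
\begin{array}{c|c|c|c}
w_1&w_2&w_3&w_4\\ \hline
f_D&f_A&f_C&f_C\\
f_B&f_B& &f_D\\
f_A& & &
\end{array}
\qquad\qquad
\begin{array}{c|c|c|c}
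f_A&f_B&f_C&f_D\\ \hline
w_2&w_1&w_4&w_1\\
w_1&w_2&w_3&w_4\\
 & & &
\end{array}
\]
In the first stage, $w_4$ proposes to $f_C$, who accepts him and releases $w_3$.
Worker $w_3$ then invokes his contract and returns to $f_C$, so $w_4$ moves on to $f_D$.
The contract $w_3f_C$ is locked, and the other two are dormant.
In the second stage, $w_1$ and $w_2$ swap firms.
The outcome is $w_1f_B$, $w_2f_A$, $w_3f_C$, $w_4f_D$.
\end{example}

Two pairs would rather be together than accept this outcome: $w_1f_D$ and $w_4f_C$.
No agreeable coalition can form either pair without hurting a member.
If $w_1$ went to $f_D$, the coalition would have fewer dormant workers left than dormant firms, and those firms will take nobody else.
If $f_C$ took $w_4$, the locked worker $w_3$ would have no locked firm to go to.
The proof below shows that the same shortages arise in every market.

\section{Model}\label{sec:model}

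The model is that of \citet{doe}.
The agents are $A=W\cup F$, where $W$ is a finite set of workers (he) and $F$ is a disjoint finite set of firms (she).
Each worker $w$ has a linear order $\succsim_w$ on $F\cup\{w\}$, and each firm $f$ has a linear order $\succsim_f$ on $W\cup\{f\}$.
Being paired with oneself stands for being unmatched.

A \textit{match} is a map $\mu:A\to A$ with $\mu(w)\in F\cup\{w\}$, $\mu(f)\in W\cup\{f\}$, and $\mu(\mu(a))=a$ for all $w$, $f$, and $a$.
For $C\subseteq A$, the notation $\nu\succsim_C\mu$ means that $\nu(a)\succsim_a\mu(a)$ for every $a\in C$.
An \textit{initial match} $\mu_0$ is given.
A worker and a firm matched by $\mu_0$ form an \textit{initial pair}.
I do not assume that initial partners prefer each other to being unmatched.

\begin{definition}
A nonempty set $C\subseteq A$ is an \textit{agreeable coalition} if $\mu_0(C)=C$.
It \textit{blocks} $\mu$ if there is a match $\nu$ such that $\nu(C)=C$, $\nu\succsim_C\mu$, and some member of $C$ strictly prefers $\nu$ to $\mu$.
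\end{definition}

\begin{definition}
A match $\mu$ is \textit{individually rational} if $\mu\succsim_A\mu_0$.
It is in the \textit{agreeable core} if, in addition, no agreeable coalition blocks it.
\end{definition}

\section{A Proof of Existence: Counting Workers and Firms}\label{sec:proof}

The Propose stage of the PE turns $\mu_0$ into a match $\mu_1$, and the Exchange stage turns $\mu_1$ into a match $\mu_2$.
The result to be proved is Theorem~1 of \citet{doe}.

\begin{theorem}\label{thm:main}
For all preferences and every initial match, the output $\mu_2$ of the PE belongs to the agreeable core.
In particular, the agreeable core is nonempty.
\end{theorem}

The proof applies to every order of proposals and every choice of cycles.
I define the two stages and record one lemma about each.
Both lemmas follow directly from the rules and are proved in Appendix~\ref{app}.

\subsection{The Propose Stage}

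The stage maintains a tentative match.
Begin with $\mu_0$, but separate each initial pair whose firm prefers being unmatched to her worker.\footnote{Doe's pseudocode activates such a worker at the start and requires other proposers to be better than being unmatched. Separating the pair at once leads to the same acceptances and rejections.}
The workers who now have no firm are \textit{active}.
As long as there is an active worker $w$, he proposes to the best element of $F\cup\{w\}$ that he has not yet tried.
\begin{enumerate}
\item A proposal to himself is accepted, and he stays unmatched.
\item A proposal to his initial firm is accepted, and she rejects every later proposal.
\item Any other firm accepts him if and only if rule 2 has not been applied to her and she prefers him to her tentative partner (herself, if she has no worker).
\end{enumerate}
An accepted worker becomes inactive.
A worker he displaces becomes unmatched and active.
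Acceptance under rule 1 is final, so no worker runs out of options, and the stage ends after at most $|W|(|F|+1)$ proposals.
The resulting match is $\mu_1$.

\begin{definition}
An initial pair, and each of its two members, is \textit{dormant} if its worker is never active, and \textit{locked} if its worker proposes to its firm.
Let $D$ be the set of dormant agents and $L$ the set of locked agents.
\end{definition}

The sets $D$ and $L$ are disjoint, and each is a union of initial pairs.
Once a worker has been active, he can be matched only to a firm he has proposed to.
So $D\cup L$ consists of exactly the initial pairs that are together at $\mu_1$.

The first lemma says that every objection to $\mu_1$ involves a worker who never got to propose or a firm who had to stop listening.

\begin{lemma}\label{lem:propose}
\textup{(a)} $\mu_1\succsim_A\mu_0$.

\noindent\textup{(b)} Suppose that agents $a$ and $\nu(a)$ weakly prefer a match $\nu$ to $\mu_1$.
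Then either $\nu(a)=\mu_1(a)$, or the set $\{a,\nu(a)\}$ contains a dormant worker or a locked firm.
\end{lemma}

\subsection{The Exchange Stage}

Only the agents in $D\cup L$ take part, and everyone else keeps his or her $\mu_1$-partner.
In each round, every remaining firm points to her initial worker.
Every remaining worker points to his favorite among the remaining firms who weakly prefer him to their initial worker.\footnote{As in Doe's worked example, a worker may point to his own initial firm. Workers who are unmatched at both $\mu_0$ and $\mu_1$ have no firm to trade and stay unmatched.}
Choose a cycle, match each worker on it to the firm he points to, and remove its members.
When nobody remains, the resulting match is $\mu_2$.

A cycle contains a worker if and only if it contains his initial firm, so initial partners leave together.
Hence everyone who remains has someone to point to, a cycle always exists, and there are at most $|W|$ rounds.
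Let $t(a)$ be the round in which $a\in D\cup L$ leaves.
Then
\begin{equation}\label{eq:t}
t(\mu_0(a))=t(a)=t(\mu_2(a)).
\end{equation}

The second lemma says that a worker can miss a willing firm only because she has already left.

\begin{lemma}\label{lem:exchange}
\textup{(a)} $\mu_2\succsim_A\mu_1$.

\noindent\textup{(b)} Suppose that a worker $w$ and a firm $f$ in $D\cup L$ weakly prefer each other to their $\mu_2$-partners.
Then $t(f)\le t(w)$, with equality only if $f=\mu_2(w)$.
\end{lemma}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By part (a) of the two lemmas, $\mu_2\succsim_A\mu_1\succsim_A\mu_0$, so $\mu_2$ is individually rational.
Let $C$ be agreeable, and let $\nu$ be a match with $\nu(C)=C$ and $\nu\succsim_C\mu_2$.
I show that $\nu=\mu_2$ on $C$, so that $C$ does not block.
Since $\nu\succsim_C\mu_1$, Lemma~\ref{lem:propose}(b) applies to every $a\in C$.

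\textit{The count.}
Let $f$ be a firm in $C\cap D$.
She is not locked, so by Lemma~\ref{lem:propose}(b), $\nu(f)$ is either $\mu_1(f)$ or a dormant worker.
As $\mu_1(f)$ is himself a dormant worker, $\nu$ maps the firms of $C\cap D$ injectively into the workers of $C\cap D$.
Because $C$ is agreeable, $C\cap D$ is a union of initial pairs, so it has equally many workers and firms.
The map is therefore onto.

Likewise, a worker $w$ in $C\cap L$ is not dormant, so $\nu(w)$ is either $\mu_1(w)$ or a locked firm, and $\mu_1(w)$ is a locked firm.
By the same count, $\nu$ maps the workers of $C\cap L$ onto the firms of $C\cap L$.
Thus $\nu$, like $\mu_0$, is a bijection between the workers and the firms of
\[
X=C\cap(D\cup L).
\]

\textit{Outside $X$.}
If $a\in C\setminus X$, then $\nu(a)\in C\setminus X$ too, so neither agent is dormant or locked.
Lemma~\ref{lem:propose}(b) gives $\nu(a)=\mu_1(a)=\mu_2(a)$.

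\textit{Inside $X$.}
The two bijections and \eqref{eq:t} give
\[
\sum_{w\in X\cap W}t(\nu(w))=\sum_{w\in X\cap W}t(\mu_0(w))=\sum_{w\in X\cap W}t(w).
\]
By Lemma~\ref{lem:exchange}(b), $t(\nu(w))\le t(w)$ in every term.
So equality holds in every term, and the same lemma gives $\nu(w)=\mu_2(w)$ for each worker in $X$.
Every firm in $X$ is the $\nu$-partner of one of these workers, so $\nu=\mu_2$ on $X$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The PE works because a deviating coalition cannot mix the dormant agents, the locked agents, and the rest.
I end with a limit of this argument and an account of its sources.

\subsection{Future Directions}

The count relies on each contract joining one worker to one firm.
That balance is lost when a firm is a single agent bound to several workers.
I make no claim about that case, which Doe also leaves open.

\subsection{Connection to the Literature}

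The closest work is \citet{doe}, which also appears as the first chapter of \citet{thesis}.
The model, the algorithm, and the theorem are his.
So is the sum over rounds in my last step, which he applies to a cyclic path in the proof of his Lemma~2.
His Lemma~\mbox{on} blocking pairs in the appendix on incentives is a close relative of my Lemma~\ref{lem:propose}(b).
My contribution is the division into dormant and locked pairs together with the count.
These take the place of his path characterization (Proposition~1), his two lemmas on the shape of paths (A.1 and A.2), his treatment of acyclic paths (Lemma~1), and the first half of his treatment of cyclic paths (Lemma~2).

The two lemmas here are classical in spirit.
Lemma~\ref{lem:propose} is the stability argument of \citet{gs}, and Doe credits rule 2 of the Propose stage to \citet{pereyra}.
Lemma~\ref{lem:exchange} is the property of Top Trading Cycles behind the core theorems of \citet{ss} and \citet{rp}.
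Turning an injection into a bijection by counting is a standard device in two-sided matching, for instance in the decomposition lemma in \citet{rs}.

The distinction between dormant and locked pairs was suggested by the stable flows of \citet{fleiner}, which extend the supply chains of \citet{ostrovsky}.
Fleiner splits a vertex into two halves and joins them by two parallel edges, each ranked first by one half and last by the other.
An initial pair resembles such a vertex, and the two ways it can survive the Propose stage correspond to the two edges.
No result about flows is used above.

Other papers study partnerships that can end only by mutual consent.
\citet{sy} prove that stable and strict core matchings exist in a job market with committed and free agents, using a mechanism of their own.
I do not rely on their results, and my detailed comparison of proofs is with \citet{doe} only.
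\citet{fs} study the revealed preference implications of a core in which committed couples must deviate together, and they too describe blocks by paths.

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:propose}]
A worker $w\notin D$ proposes down his list and stops at $\mu_1(w)$.
He never gets past $w$ or $\mu_0(w)$, since a proposal to either is accepted for good.
A firm $f\notin L$ starts with the better of $f$ and $\mu_0(f)$, and at each proposal she keeps the better of her tentative partner and the proposer.
So every agent $a$ other than a dormant worker or a locked firm satisfies
\[
\mu_1(a)\succsim_a\mu_0(a)\qquad\text{and}\qquad\mu_1(a)\succsim_a a .
\]
Dormant workers and locked firms keep their initial partners, which proves (a).

For (b), suppose that $\{a,\nu(a)\}$ contains no dormant worker and no locked firm.
If $\nu(a)=a$, then $\mu_1(a)\succsim_a a\succsim_a\mu_1(a)$, so $\mu_1(a)=a$.
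Otherwise $\{a,\nu(a)\}=\{w,f\}$ with $w\notin D$ and $f\notin L$.
Since $f\succsim_w\mu_1(w)$, worker $w$ proposed to $f$.
Hence $\mu_1(f)\succsim_f w\succsim_f\mu_1(f)$, so $\mu_1(f)=w$.
In both cases $\nu(a)=\mu_1(a)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Outside $D\cup L$ we have $\mu_2=\mu_1$, and inside it $\mu_1=\mu_0$.
A participating worker may point to his initial firm until he leaves.
A participating firm is matched to a worker she weakly prefers to her initial worker.
This proves (a).

For (b), if $f=\mu_2(w)$, then $t(f)=t(w)$ by \eqref{eq:t}.
Otherwise $w$ strictly prefers $f$ to $\mu_2(w)$.
Since $w\succsim_f\mu_2(f)\succsim_f\mu_0(f)$, he may point to $f$ as long as she remains.
Yet in round $t(w)$ he points to $\mu_2(w)$.
So $f$ has already left, and $t(f)<t(w)$.
\end{proof}

\end{document}
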